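\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\tR}{\widetilde{R}}
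\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ov}{\overline}

\allowdisplaybreaks

\title[Freidel-Maillet type equations and their solutions]{Freidel-Maillet type equations and their solutions for the positive part of a quantum affine algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruan used Catalan words to build a K-matrix of each spin over the positive part of $U_q(\hsl_2)$. He showed that any two of these satisfy a Freidel-Maillet type equation, and conjectured that they are Cartan corrections of the evaluated quasi R-matrix. We prove this conjecture, with the Cartan factor placed on the evaluated leg and with a necessary reversal of the rows. We also give a K-matrix in closed form for every finite-dimensional module of every quantum affine algebra, twisted or untwisted, with $q$ not a root of unity. Our main result is that any two of these K-matrices satisfy a Freidel-Maillet type equation, and that for nontrivial modules the converse holds: every solution with the same constant terms, over any algebra, is a homomorphic image of this one up to commuting factors. The modules need not be irreducible. As a consequence, in every affine type, each nontrivial module yields a presentation of Freidel-Maillet type for the positive part $U_q^+$. This extends Baseilhac's presentation, which concerns $\hsl_2$ and spin $\half$.
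\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent A quantum group can often be described by arranging its generators in a matrix and imposing a quadratic matrix equation. Freidel and Maillet \cite{FM} introduced a class of such equations which contains both the RLL equation and the reflection equation. The members of this class that concern us have the form
\begin{equation}\label{eq:intro}
R(t/s)K_1(s)\hR K_2(t)=K_2(t)\hR K_1(s)R(t/s),
\end{equation}
where $R$ solves the Yang-Baxter equation and $\hR$ is diagonal.

\medskip
\noindent Baseilhac \cite[Theorem 2.10]{B2} showed that the positive part $U_q^+$ of $U_q(\hsl_2)$ is presented by \eqref{eq:intro} for a $2\times 2$ matrix $K$, together with a quantum determinant condition. The entries of $K$ are generating functions of Terwilliger's alternating words \cite{T1}. Without the determinant condition one obtains the alternating central extension of $U_q^+$ \cite{B1}, which is the tensor product of $U_q^+$ and a polynomial algebra \cite{T2}. Analogous presentations in higher rank are anticipated in \cite{B2}.

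\medskip
\noindent Ruan \cite{Ruan} defined a matrix $K^{(j)}(t)$ over the same algebra for each spin $j$, by a closed formula involving Catalan words. Adapting the fusion method of \cite{LBG}, he proved that each pair $K^{(j_1)},K^{(j_2)}$ satisfies \eqref{eq:intro}; see \cite[Theorem 3.12]{Ruan}. In \cite[Appendix D]{Ruan}, following a suggestion of Vlaar, an equation of the same shape is derived from the quasi R-matrix of any symmetrizable Kac-Moody algebra, without a closed form for the K-matrix. It is conjectured there that the two constructions agree \cite[Conjecture D.2]{Ruan}.

\medskip
\noindent In this paper we obtain the following results.
\begin{enumerate}[(a)]
\item The closed formula and the equation extend to all affine types and all pairs of finite-dimensional modules (Theorem \ref{thm:main}(i)).
\item For every pair of nontrivial modules, we find all solutions of the equation that have the standard constant terms, over an arbitrary algebra (Theorem \ref{thm:main}(ii)). This is our main result.
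\item For every nontrivial module, the equation presents the tensor product of $U_q^+$ and a polynomial algebra. One further matrix relation gives a presentation of $U_q^+$ (Theorem \ref{thm:pres}).
\item We express $K^{(j)}(t)$ exactly in terms of the quasi R-matrix (Theorem \ref{thm:conj}). This settles Ruan's conjecture, whose wording needs the two adjustments explained in Remark \ref{rm:conj}. It follows that Ruan's theorem has a converse, and that his equation for any single spin gives a presentation (Corollary \ref{cor:spin}).
\end{enumerate}

\noindent Results of the kind (c) have a long history for the RLL equation. For quantum affine algebras of classical type and the vector representation, see \cite{DF,HM,JLM}. Arbitrary modules are treated by Wendlandt \cite{W} for Yangians, and by Gautam, Rupert, and Wendlandt \cite{GRW} for formal quantum groups of finite type; both papers reduce the problem to a classical limit. Rupert and Wendlandt \cite{RW} treat irreducible modules in finite type without such a limit. For the $q$-Onsager algebra, a presentation by the reflection equation was recently given in \cite{BG}. We know of no earlier result covering all affine types or all finite-dimensional modules of a quantum affine algebra.

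\medskip
\noindent We use two tools. The first is an expansion of the quasi R-matrix as a sum over all words. It expresses the known duality between the free algebra and the $q$-shuffle algebra \cite{Green,Leclerc,Rosso}, and it leads to (a) and (d). The second is the fact that a linear map between finite-dimensional modules which commutes with $U_q^+$ is a module map. Combined with one coefficient of \eqref{eq:intro}, it leads to (b) and (c).

\medskip
\noindent Several ideas below have precedents. The study of a matrix equation through its weight components and the module $\End(V)$ is the method of \cite{RW}. The $q$-Serre relations appear as obstructions to constructing an R-matrix in \cite{Fr}. The form of our Theorem \ref{thm:pres}, including the use of the squared antipode to remove the polynomial factor, is modelled on the Yangian case \cite{Dr,W}.

\section{The Rosso embedding and the quasi R-matrix}
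\noindent Throughout, $\mF$ is an algebraically closed field of characteristic zero, and algebras are associative unital $\mF$-algebras. Fix $q\in\mF^\times$, not a root of unity, and a group homomorphism $\mQ\to\mF^\times$, $r\mapsto q^r$, with $q^1=q$. This homomorphism is injective. Write
\[
c(t)=t-t^{-1},\qquad [n]=c(q^n)/c(q),\qquad [n]^!=[1][2]\cdots[n],\qquad \gamma=q/c(q).
\]

\noindent Let $(a_{il})_{i,l\in I}$ be an indecomposable Cartan matrix of affine type, and let $d_i$ be the coprime positive integers for which $(d_ia_{il})$ is symmetric. Let $\fh$ be the quotient of $\mQ^I$ by the radical of this symmetric form, and let $\alpha_i\in\fh$ be the images of the standard basis vectors. The form on $\fh$ is positive definite and $(\alpha_i,\alpha_l)=d_ia_{il}$. The $\alpha_i$ are distinct and nonzero. Up to a scalar, the only linear relation among them is
\begin{equation}\label{eq:null}
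\sum_{i\in I}n_i\alpha_i=0,
\end{equation}
where the $n_i$ are positive integers. Put $q_i=q^{d_i}$ and $c_i=c(q_i)$.

\medskip
\noindent For a family $g=(g_i)_{i\in I}$ in an algebra and $i\ne l$, define
\[
\Sigma_{il}(g)=\sum_{r=0}^{1-a_{il}}(-1)^r\begin{bmatrix}1-a_{il}\\ r\end{bmatrix}_{q_i}g_i^{1-a_{il}-r}g_lg_i^r,
\]
using the symmetric Gaussian binomial coefficients. The \textit{quantum affine algebra} $U_q$ has generators $E_i,F_i,k_i^{\pm1}$. The $k_i$ commute, and
\[
k_iE_lk_i^{-1}=q^{(\alpha_i,\alpha_l)}E_l,\qquad k_iF_lk_i^{-1}=q^{-(\alpha_i,\alpha_l)}F_l,\qquad [E_i,F_l]=\delta_{il}\frac{k_i-k_i^{-1}}{c_i}.
\]
The remaining relations are the \textit{$q$-Serre relations} $\Sigma_{il}(E)=\Sigma_{il}(F)=0$. The subalgebras $U_q^+$ and $U_q^-$, generated by the $E_i$ and the $F_i$ respectively, are presented by the $q$-Serre relations and graded by $\mN^I$. Let $\omega$ be the automorphism of $U_q$ that swaps $E_i,F_i$ and inverts $k_i$. As in \cite{Lusztig}, we use the coproducts
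\begin{align*}
\Delta(E_i)&=E_i\otimes1+k_i\otimes E_i, & \Delta(F_i)&=F_i\otimes k_i^{-1}+1\otimes F_i,\\
\ov\Delta(E_i)&=E_i\otimes1+k_i^{-1}\otimes E_i, & \ov\Delta(F_i)&=F_i\otimes k_i+1\otimes F_i,
\end{align*}
with $k_i$ grouplike. Tensor products of modules are formed using $\Delta$.

\medskip
\noindent By a \textit{module} we mean a finite-dimensional $U_q$-module of type $1$. Thus $V=\bigoplus_{\lambda\in\fh}V_\lambda$, where $k_i$ acts on $V_\lambda$ as $q^{(\alpha_i,\lambda)}$. We call $V$ \textit{nontrivial} if $V\ne V_0$. For $a\in\mF^\times$, the module $V(a)$ is obtained from $V$ by replacing $E_i,F_i$ with $a^{-1}E_i,aF_i$.

\medskip
\noindent For $\mu\in\fh$, let $k_\mu$ act on $V_\lambda$ as $q^{(\mu,\lambda)}$. Let $\xi$ act on $V_\lambda$ as $q^{(\lambda,\lambda)/2}$, and let $Q$ act on $V_\lambda\otimes W_\mu$ as $q^{(\lambda,\mu)}$. The operator $Q$ is called $q^\Omega$ in \cite{Ruan}. Numerical subscripts on matrices indicate tensor legs. If $M\in\End(V)$ has weight $\mu$, then
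\begin{equation}\label{eq:Q}
Q^{\pm1}(M\otimes1)Q^{\mp1}=M\otimes k_{\pm\mu},
\end{equation}
and similarly for the other leg. We also have
\begin{equation}\label{eq:xi}
\xi_{V\otimes W}=\xi_1\xi_2Q.
\end{equation}

\noindent Next let $\mV$ be the vector space with basis the words in the letters $x_i$ $(i\in I)$. For a word $w=x_{i_1}\cdots x_{i_n}$ and a family $g$, write
\[
|w|=n,\quad \ov w=x_{i_n}\cdots x_{i_1},\quad g_w=g_{i_1}\cdots g_{i_n},\quad \alpha_w=\sum_r\alpha_{i_r},
\]
\begin{equation}\label{eq:eps}
\varepsilon(w)=\sum_{r<r'}(\alpha_{i_r},\alpha_{i_{r'}})=\frac{(\alpha_w,\alpha_w)}{2}-\sum_rd_{i_r}.
\end{equation}
The \textit{$q$-shuffle product} $u\star v$ of two words is a sum over all ways of interleaving them. An interleaving receives a factor $q^{(\alpha_i,\alpha_l)}$ for each pair in which a letter $x_l$ of $v$ stands before a letter $x_i$ of $u$. In particular,
\begin{equation}\label{eq:letter}
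x_i\star v=\sum_{v=v'v''}q^{(\alpha_i,\alpha_{v'})}v'x_iv'',\qquad v\star x_i=\sum_{v=v'v''}q^{(\alpha_i,\alpha_{v''})}v'x_iv''.
\end{equation}
By \cite[Theorem 15]{Rosso}, the assignment $E_i\mapsto x_i$ defines an injective algebra homomorphism $U_q^+\to(\mV,\star)$. We regard $U_q^+$ as a subalgebra of $\mV$ in this way. Matrices over $\mV$ are always multiplied using $\star$, and we suppress this symbol in matrix products.

\medskip
\noindent By \cite[Theorem 4.1.2]{Lusztig}, there is a unique formal sum $\Theta=\sum_{\nu\in\mN^I}\Theta_\nu$ with $\Theta_\nu\in(U_q^-)_\nu\otimes(U_q^+)_\nu$ and $\Theta_0=1\otimes1$ such that
\begin{equation}\label{eq:Theta}
\Delta(u)\Theta=\Theta\ov\Delta(u)\qquad(u\in U_q).
\end{equation}
Lusztig works over $\mQ(q)$. His uniqueness argument needs only that the standard bilinear form on $U_q^+$ be nondegenerate, which is equivalent to the injectivity of the Rosso embedding. Existence for our $q$ is reproved in Proposition \ref{prop:closed}.

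\medskip
\noindent By the \textit{quasi R-matrix} we mean $\tR=\Theta^{-1}$, which is Lusztig's $\ov\Theta$. With this normalization the universal R-matrix is $Q\tR$, as in \cite[Appendix D]{Ruan}. Put $\tR(t)=\sum_\nu t^{|\nu|}\tR_\nu$, where $|\nu|=\sum_i\nu_i$.

\section{The general Freidel-Maillet type equation and its solutions}
\noindent This section contains the statements of our results. We begin with the R- and K-matrices.

\begin{definition}\label{def:R}
For modules $V,W$, let $\tR^{V,W}(z)\in\End(V\otimes W)[[z]]$ be the action of $\tR(z)$, and put
\[
R^{V,W}(z)=Q\,\tR^{V,W}(z).
\]
\end{definition}

\begin{definition}\label{def:K}
For a family $g=(g_i)_{i\in I}$ in an algebra, put
\[
P_g(t)=\sum_wq^{\varepsilon(w)}t^{|w|}\,g_{\ov w}\otimes w,
\]
where $w$ runs over all words. For a module $V$, take $g_i=c_iF_i\in\End(V)$ and define
\[
L^V(t)=P_g(t),\qquad K^V(t)=\xi^{-1}L^V(t).
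\]
\end{definition}

\noindent We will see in Proposition \ref{prop:closed} that $L^V(t)$ is $\tR(t)$ with its first leg acting on $V$. In particular, the entries of $K^V(t)$ lie in $U_q^+[[t]]$.

\begin{example}
For $\hsl_n$ take $I=\mZ/n\mZ$. The vector representation $V$ has a basis $(v_a)_{a\in I}$ with $F_iv_a=\delta_{ia}\gamma v_{a+1}$. Here $\xi$ is a scalar, and by \eqref{eq:eps} the $(b,a)$-entry of $L^V(t)$ is
\[
q^{1-\delta_{ab}}\sum_{m\ge0,\ m\equiv b-a}t^m\,x_ax_{a+1}\cdots x_{a+m-1}.
\]
For $n=2$ the words that appear are the alternating words.
\end{example}

\noindent Let $A$ be an algebra. For $X(t)\in(\End(V)\otimes A)[[t]]$ and $Y(t)\in(\End(W)\otimes A)[[t]]$, consider the \textit{Freidel-Maillet type equation}
\begin{equation}\label{eq:FM}
R^{V,W}(s/t)\,X_1(s)\,Q^{-1}\,Y_2(t)=Y_2(t)\,Q^{-1}\,X_1(s)\,R^{V,W}(s/t).
\end{equation}
Both sides are power series in $z=s/t$ and $t$. The \textit{coefficients} of $X(t)$ are the elements of $A$ that occur as the coefficient of some $t^n$ in some matrix entry. Our main result is the following.

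\begin{theorem}\label{thm:main}
Let $V,W$ be modules.
\begin{enumerate}[(i)]
\item The matrices $X=K^V$ and $Y=K^W$ satisfy \eqref{eq:FM} over $U_q^+$.
\item Assume that $V,W$ are nontrivial. Let $A$ be any algebra, and let $X(t),Y(t)$ have constant terms $\xi^{-1}$. Then \eqref{eq:FM} holds if and only if
\[
X(t)=\phi\big(K^V(t)\big)C(t),\qquad Y(t)=\phi\big(K^W(t)\big)D(t)
\]
for an algebra homomorphism $\phi:U_q^+\to A$ and series
\[
C(t)\in1+t\,(\End_{U_q}(V)\otimes A)[[t]],\qquad D(t)\in1+t\,(\End_{U_q}(W)\otimes A)[[t]]
\]
with the following property: the coefficients of $C(t)$ and $D(t)$ commute with $\phi(U_q^+)$, and the coefficients of $C(t)$ commute with those of $D(t)$. The triple $(\phi,C,D)$ is unique.
\end{enumerate}
\end{theorem}

\noindent Part (ii) fails if exactly one module is trivial. Indeed, if $W=W_0$ then $R^{V,W}=Q=1$, and \eqref{eq:FM} holds for $Y=1$ and arbitrary $X$.

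\medskip
\noindent We now turn to presentations.

\begin{definition}
For a module $V$, let $X(t)=\xi^{-1}+\sum_{n\ge1}X^{[n]}t^n$, where the $X^{[n]}$ are square matrices of size $\dim V$ whose entries are noncommuting indeterminates. Let $\cA_V$ be the algebra generated by these entries, subject to \eqref{eq:FM} with $W=V$ and $Y=X$.
\end{definition}

\begin{definition}\label{def:star}
Fix a basis of weight vectors for $V$, and let $\top$ denote the transpose. Let $M\in(\End(V)\otimes A)[[t]]$ have constant term $1$. Write $(M^{-1})_\mu$ for the part of $M^{-1}$ whose first leg has weight $\mu$, and define
\[
M^*=\sum_\mu q^{(\mu,\mu)/2}\big((M^{-1})_\mu\big)^\top.
\]
Put $\kappa=2\sum_in_id_i/\sum_in_i$. By \eqref{eq:null} there is a unique $\theta\in\fh$ with $(\theta,\alpha_i)=\kappa-2d_i$ for all $i$.
\end{definition}

\begin{theorem}\label{thm:pres}
Let $V$ be a nontrivial module, and let $b_1,\ldots,b_m$ be a basis of $\End_{U_q}(V)$.
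\begin{enumerate}[(i)]
\item There is an algebra isomorphism
\[
\cA_V\to U_q^+\otimes\mF[p_{n,r}:n\ge1,\ 1\le r\le m],\qquad X(t)\mapsto K^V(t)\Big(1+\sum_{n,r}p_{n,r}b_rt^n\Big).
\]
\item Write $S(t)=\xi X(t)$. The assignment $X(t)\mapsto K^V(t)$ identifies $U_q^+$ with the quotient of $\cA_V$ by the relation
\begin{equation}\label{eq:cross}
S(t)^{**}=k_\theta\,S(q^\kappa t)\,k_\theta^{-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\noindent For the remaining statements we take $U_q=U_q(\hsl_2)$. Thus $I=\{0,1\}$, $\alpha_0=-\alpha_1$, and $d_0=d_1=1$. Write $x=x_1$ and $y=x_0$. Fix a square root of each $[n]$, and extend this choice multiplicatively. A \textit{spin} is an element of $\{\half,1,\frac32,\ldots\}$.

\begin{definition}\label{def:Vj}
For a spin $j$, put $\sigma_h=([h][2j+1-h])^{1/2}$. The evaluation module $V^{(j)}$ has a basis $v_0,\ldots,v_{2j}$, where $v_h$ has weight $(j-h)\alpha_1$ and
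\[
F_1v_h=\gamma q^{h-j+\half}\sigma_{h+1}v_{h+1},\qquad F_0v_h=\gamma q^{j-h+\half}\sigma_hv_{h-1},\qquad E_i=\gamma^{-2}F_{1-i}.
\]
Let $J$ be the linear map $v_h\mapsto v_{2j-h}$.
\end{definition}

\begin{definition}\label{def:RuanK}
(See \cite[Definitions 3.7, 3.10]{Ruan}.) Read a word as a path starting at height $0$, with $x$ a step up and $y$ a step down. The word is \textit{Catalan} if the path stays at nonnegative height and ends at $0$. Give a step up from height $h$ the weight $[h-2j]$, and a step down from height $h$ the weight $[h]$. Let $\Delta^{(-2j)}(t)$ be the sum of $t^{|w|/2}w$ over all Catalan words $w$, each multiplied by the product of its step weights. For $1\le a,b\le2j+1$, the $(a,b)$-entry of $K^{(j)}(t)$ is
\[
\frac{q^{\rho}}{[2j]^!}\left(\frac{[a-1]^![2j+1-b]^!}{[b-1]^![2j+1-a]^!}\right)^{\half}t^{a-b-2j}\,x^{1-b}\Delta^{(-2j)}(-t^2)y^{a-2j-1},
\]
where
\[
2\rho=a^2+b^2+4ab-6(j+1)(a+b)+6j^2+13j+6.
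\]
Here $x^{-l}wy^{-r}$ equals $w'$ if $w=x^lw'y^r$, and equals $0$ if $w$ is not of this form.
\end{definition}

\begin{definition}\label{def:RuanR}
(See \cite{LBG} and \cite[Definitions 3.1--3.4]{Ruan}.) Define $\cE:V^{(j+\half)}\to V^{(\half)}\otimes V^{(j)}$ by
\[
\cE v_h=[2j+1]^{-\half}\big([2j+1-h]^{\half}\,v_0\otimes v_h+[h]^{\half}\,v_1\otimes v_{h-1}\big).
\]
Let $\cF$ be the left inverse of $\cE$ chosen in \cite{Ruan}; we use only that $\cF\cE=1$. The fused R-matrices are given by
\[
R^{(\half,\half)}(t)=\begin{pmatrix}c(qt)&0&0&0\\0&c(t)&c(q)&0\\0&c(q)&c(t)&0\\0&0&0&c(qt)\end{pmatrix},
\]
\begin{align}
R^{(\half,j_2+\half)}(t)&=\cF_{23}\,R^{(\half,j_2)}_{13}(q^{-\half}t)\,R^{(\half,\half)}_{12}(q^{j_2}t)\,\cE_{23},\label{eq:rec1}\\
R^{(j_1+\half,j_2)}(t)&=\cF_{12}\,R^{(\half,j_2)}_{13}(q^{-j_1}t)\,R^{(j_1,j_2)}_{23}(q^{\half}t)\,\cE_{12}.\label{eq:rec2}
\end{align}
Finally, $\hR^{(j_1,j_2)}=q^{2\diag(j_1,\ldots,-j_1)\otimes\diag(j_2,\ldots,-j_2)}$. This is the matrix of $Q$ on $V^{(j_1)}\otimes V^{(j_2)}$.
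\end{definition}

\begin{theorem}\label{thm:conj}
For every spin $j$,
\begin{equation}\label{eq:conj}
K^{(j)}(t)=q^{j/2}J\,K^{V^{(j)}}(t)=q^{j/2}J\,\xi^{-1}\,(\pi_j\otimes\mathrm{id})\big(\tR(t)\big),
\end{equation}
where $\pi_j$ is the representation on $V^{(j)}$. Moreover, for all spins $j_1,j_2$, the matrix $R^{(j_1,j_2)}(z^{-1})$ equals $R^{V^{(j_1)},V^{(j_2)}}(z)$ times a nonzero element of $\mF((z))$.
\end{theorem}

\begin{remark}\label{rm:conj}
In \cite[Conjecture D.2]{Ruan} the Cartan correction is written $(1\otimes\xi^{-1})\tR$, and equality is asserted up to a scalar and a diagonal conjugation. Two adjustments to this wording are needed. The factor $\xi^{-1}$ must act on the evaluated leg, since the entries are to lie in $U_q^+$. Also, $K^{(j)}(0)$ is antidiagonal while $\tR(0)=1$, so the rows must be listed in reverse order. This is the role of $J$. With these adjustments the conjecture is \eqref{eq:conj}.
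\end{remark}

\begin{corollary}\label{cor:spin}
Let $j_1,j_2$ be spins. For matrices $X(t),Y(t)$ over $A[[t]]$ with constant terms $K^{(j_1)}(0)$, $K^{(j_2)}(0)$, consider the equation
\begin{equation}\label{eq:FMspin}
R^{(j_1,j_2)}(t/s)\,X_1(s)\,\hR^{(j_1,j_2)}\,Y_2(t)=Y_2(t)\,\hR^{(j_1,j_2)}\,X_1(s)\,R^{(j_1,j_2)}(t/s).
\end{equation}
\begin{enumerate}[(i)]
\item Equation \eqref{eq:FMspin} holds if and only if $X=\phi(K^{(j_1)})C$ and $Y=\phi(K^{(j_2)})D$, where $\phi:U_q^+\to A$ is a homomorphism and $C,D\in1+tA[[t]]$ have the commutation property of Theorem \ref{thm:main}(ii).
\item For $j_1=j_2=j$ and $Y=X$, equation \eqref{eq:FMspin} presents $U_q^+\otimes\mF[p_1,p_2,\ldots]$. Together with
\begin{equation}\label{eq:det}
\mathbf u^\top X_1(t)\,\hR^{(j,j)}X_2(qt)\,\mathbf u=(-1)^{2j}(2j+1)q^j,\qquad\mathbf u=\sum_{h=0}^{2j}(-1)^hv_h\otimes v_{2j-h},
\end{equation}
it presents $U_q^+$.
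\end{enumerate}
\end{corollary}

\begin{remark}
The main theorem of \cite{Ruan} is the ``if'' part of Corollary \ref{cor:spin}(i) with $\phi=\mathrm{id}$ and $C=D=1$; our proof does not rely on it. For $j=\half$, relation \eqref{eq:det} is a quantum determinant condition of the kind used in \cite{B2}. For the modules $V^{(j)}$ our arguments require only square roots, so a quadratically closed field suffices, as in \cite{Ruan}.
\end{remark}

\noindent The proofs are organized as follows. Section 4 expands the quasi R-matrix in words, and Section 5 deduces Theorem \ref{thm:main}(i). Section 6 collects the facts about modules that are used in Section 7 to prove Theorem \ref{thm:main}(ii). Theorem \ref{thm:pres} is proved in Section 8. Theorem \ref{thm:conj} and Corollary \ref{cor:spin} are proved in Section 9.

\section{A closed form for the quasi R-matrix}
\noindent In this section we show that Definition \ref{def:K} describes the quasi R-matrix. We first invert $P_g(t)$.

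\begin{lemma}\label{lem:inv}
For any family $g$,
\[
P_g(t)^{-1}=\sum_w(-t)^{|w|}g_w\otimes w.
\]
\end{lemma}
\begin{proof}
Since $\varepsilon(\ov v)=\varepsilon(v)$, the product of the right-hand side and $P_g(t)$ is
\[
\sum_wt^{|w|}g_w\otimes\sum_{w=uv}(-1)^{|u|}q^{\varepsilon(v)}\,u\star\ov v.
\]
Fix a word $w$ with letters $w_1,\ldots,w_n$, where $n\ge1$. Put $u_r=w_1\cdots w_r$ and $v_r=w_{r+1}\cdots w_n$. Let $B_0=B_{n+1}=0$, and for $1\le r\le n$ let
\[
B_r=q^{\varepsilon(v_{r-1})}(u_{r-1}\star\ov{v_r})\,w_r,
\]
the last product being concatenation. Sort the interleavings of $u_r$ and $\ov{v_r}$ according to which word supplies the last letter. Using $\varepsilon(v_{r-1})=\varepsilon(v_r)+(\alpha_{w_r},\alpha_{v_r})$, we get
\[
q^{\varepsilon(v_r)}\,u_r\star\ov{v_r}=B_r+B_{r+1}\qquad(0\le r\le n).
\]
The alternating sum over $r$ vanishes. So only the empty word contributes, and the product is $1$.
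\end{proof}

\noindent Let $\varpi$ be the algebra automorphism $a\otimes b\mapsto\omega(b)\otimes\omega(a)$ of $U_q\otimes U_q$. Put $f_i=-c_iF_i$.

\begin{proposition}\label{prop:closed}
We have
\[
\Theta=\sum_wf_w\otimes w,\qquad\tR(t)=P_g(t)\quad\text{with }g_i=c_iF_i.
\]
Each homogeneous component of $\Theta$ and of $\tR$ is fixed by $\varpi$.
\end{proposition}
\begin{proof}
Put $\Theta'=\sum_wf_w\otimes w$. We check that $\Theta'$ has the defining properties of $\Theta$.

\medskip
\noindent Let $m(v,w)$ be the coefficient of the word $v$ in $E_w\in U_q^+\subseteq\mV$. It is a sum over the permutations that carry $w$ to $v$, in which each inverted pair of letters $x_i,x_l$ contributes a factor $q^{(\alpha_i,\alpha_l)}$. Passing to inverse permutations gives $m(v,w)=m(w,v)$. Hence, summing over the words of a fixed degree $\nu$, the tensor
\[
\tau_\nu=\sum_wE_w\otimes w=\sum_{v,w}m(v,w)\,v\otimes w
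\]
is symmetric. It lies in $U_q^+\otimes\mV$, and therefore in $U_q^+\otimes U_q^+$. The component $\Theta'_\nu$ is a scalar multiple of $(\omega\otimes\mathrm{id})(\tau_\nu)$. So it lies in $(U_q^-)_\nu\otimes(U_q^+)_\nu$ and is fixed by $\varpi$.

\medskip
\noindent Since $[E_i,f_l]=\delta_{il}(k_i^{-1}-k_i)$, we have
\[
[E_i,f_w]=\sum_{w=v'x_iv''}\Big(q^{(\alpha_i,\alpha_{v''})}f_{v'v''}k_i^{-1}-q^{(\alpha_i,\alpha_{v'})}k_if_{v'v''}\Big).
\]
Tensor with $w$, sum over $w$, and apply \eqref{eq:letter}. The result is
\[
[E_i\otimes1,\Theta']=\Theta'(k_i^{-1}\otimes E_i)-(k_i\otimes E_i)\Theta',
\]
which is \eqref{eq:Theta} for $u=E_i$. The map $\varpi$ sends $\Delta(E_i),\ov\Delta(E_i)$ to $\Delta(F_i),\ov\Delta(F_i)$, so \eqref{eq:Theta} also holds for $u=F_i$. It is clear for $u=k_i$. Thus $\Theta'=\Theta$. The formula for $\tR(t)$ follows from Lemma \ref{lem:inv}.
\end{proof}

\section{Fusion and the Freidel-Maillet type equation}
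\noindent In this section we prove Theorem \ref{thm:main}(i). Sorting \eqref{eq:Theta} by degree and using \eqref{eq:Q}, we obtain two identities for modules $V,W$:
\begin{equation}\label{eq:LE}
(E_i\otimes1+t\,k_i^{-1}\otimes E_i)\,L^V(t)=L^V(t)\,(E_i\otimes1+t\,k_i\otimes E_i),
\end{equation}
\begin{equation}\label{eq:RF}
R^{V,W}(z)\,(zF_i\otimes k_i^{-1}+1\otimes F_i)=(zF_i\otimes1+k_i^{-1}\otimes F_i)\,R^{V,W}(z).
\end{equation}

\begin{lemma}\label{lem:fusion}
Let $g_i=c_i\big(s\,F_i\otimes k_i^{-1}+t\,(1\otimes F_i)\big)$, acting on $V\otimes W$. Then, as power series in $s,t$,
\begin{equation}\label{eq:fusion}
P_g(1)=Q\,L^V_1(s)\,Q^{-1}L^W_2(t),\qquad\xi_{V\otimes W}^{-1}P_g(1)=K^V_1(s)\,Q^{-1}K^W_2(t).
\end{equation}
In particular, $K^{V\otimes W}(t)=K^V_1(t)\,Q^{-1}K^W_2(t)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:inv}, $P_g(1)^{-1}=\sum_w(-1)^{|w|}g_w\otimes w$. Expanding $g_w$ amounts to splitting $w$ into a subword $u$ acting on $V$ and the complementary subword $v$ acting on $W$. In the second leg, move every $k_i^{-1}$ to the right. This produces a factor $q^{(\alpha_i,\alpha_l)}$ whenever a letter $x_i$ of $u$ stands before a letter $x_l$ of $v$. These are the factors that define $v\star u$. Hence
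\[
P_g(1)^{-1}=\sum_{u,v}s^{|u|}t^{|v|}\,f_u\otimes f_vk_{-\alpha_u}\otimes(v\star u)=L^W_2(t)^{-1}\,Q\,L^V_1(s)^{-1}Q^{-1},
\]
by \eqref{eq:Q} and Lemma \ref{lem:inv}. Taking inverses gives the first formula. The second follows from \eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $g$ be as in Lemma \ref{lem:fusion}, and let $g'_i=c_i(s\,F_i\otimes1+t\,k_i^{-1}\otimes F_i)$. With the two modules interchanged, that lemma gives
\[
\xi_{V\otimes W}^{-1}P_{g'}(1)=K^W_2(t)\,Q^{-1}K^V_1(s).
\]
Put $R=R^{V,W}(s/t)$. By \eqref{eq:RF} we have $Rg_i=g'_iR$ for all $i$, so $RP_g(1)=P_{g'}(1)R$. Since $R$ has weight zero, it commutes with $\xi_{V\otimes W}$. Equation \eqref{eq:FM} follows.
\end{proof}

\noindent We also record the standard fusion rules for the R-matrix.

\begin{lemma}\label{lem:Rfusion}
For modules $V,V',W,W'$,
\[
R^{V\otimes V',W}(z)=R^{V,W}_{13}(z)R^{V',W}_{23}(z),\qquad R^{V,W\otimes W'}(z)=R^{V,W'}_{13}(z)R^{V,W}_{12}(z).
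\]
Also $R^{V(a),W(b)}(z)=R^{V,W}(az/b)$, and the R-matrices commute with module maps in either leg.
\end{lemma}
\begin{proof}
By \eqref{eq:fusion}, $R^{V\otimes V',W}=Q_{13}Q_{23}Q_{12}\tR_{13}Q_{12}^{-1}\tR_{23}$. As $\tR_{13}$ has weight zero, it commutes with $Q_{23}Q_{12}$. This gives the first formula. Twisting all modules by $\omega$ reverses tensor products, and by Proposition \ref{prop:closed} it interchanges the legs of the R-matrix. So the first formula implies the second. The other claims are immediate from Definition \ref{def:R}.
\end{proof}

\section{Some properties of finite-dimensional modules}
\noindent For each $i$, the elements $E_i,F_i,k_i^{\pm1}$ make any module into a module over $U_{q_i}(\mathfrak{sl}_2)$. As such it is completely reducible, because $q$ is not a root of unity \cite[Chapter 2]{Jantzen}. The two lemmas below are elementary consequences.

\begin{lemma}\label{lem:nontriv}
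Let $V$ be a nontrivial module. Then every $E_i$ and every $F_i$ is nonzero on $V$. Moreover, $k_\mu\ne k_{-\mu}$ on $V$ for every nonzero $\mu\in\fh$.
\end{lemma}
\begin{proof}
Let $I'$ be the set of $i$ such that $(\alpha_i,\lambda)\ne0$ for some weight $\lambda$ of $V$. It is nonempty, since the $\alpha_i$ span $\fh$. If $i\in I'$, then $[E_i,F_i]\ne0$ on $V$. So $E_i,F_i$ are nonzero, and $\alpha_i$ is a difference of two weights. Hence $I'$ contains every $l$ with $a_{il}\ne0$. By indecomposability $I'=I$. It follows that the weights of $V$ span $\fh$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:inv2}
Let $V,W$ be modules.
\begin{enumerate}[(i)]
\item A linear map $V\to W$ that commutes with all the $E_i$, or with all the $F_i$, is a module map.
\item Let $M\in\End(V)$ and $N\in\End_{U_q}(V)$. If $[E_i,M]=Nk_i$ for some $i$, then $N=0$.
\end{enumerate}
\end{lemma}
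\begin{proof}
The space $\Hom(V,W)$ is a module under the adjoint action
\[
k_i\cdot M=k_iMk_i^{-1},\qquad E_i\cdot M=(E_iM-ME_i)k_i^{-1},\qquad F_i\cdot M=F_iM-k_i^{-1}Mk_iF_i,
\]
which comes from the coproduct $E_i\mapsto E_i\otimes k_i+1\otimes E_i$, $F_i\mapsto F_i\otimes1+k_i^{-1}\otimes F_i$.

\medskip
\noindent (i) Suppose that $M$ commutes with all the $E_i$. Its weight components do too, so we may assume that $M$ is nonzero of weight $\mu$. From $E_i\cdot M=0$ we get $(\mu,\alpha_i)\ge0$ for all $i$. By \eqref{eq:null} these numbers all vanish, so $\mu=0$. A vector of weight zero killed by $E_i$ is also killed by $F_i$. Thus $M$ commutes with all $k_i$ and $F_i$. The statement for the $F_i$ follows by twisting with $\omega$.

\medskip
\noindent (ii) We have $N=E_i\cdot M$. The image of $E_i$ lies in the sum of the nontrivial $U_{q_i}(\mathfrak{sl}_2)$-isotypic components of $\End(V)$, while $N$ lies in the trivial component. So $N=0$.
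\end{proof}

\noindent Both parts of Lemma \ref{lem:inv2} remain true for maps with coefficients in a vector space $A$, as one sees by expanding in a basis of $A$.

\section{The solutions of the Freidel-Maillet type equation}
\noindent In this section we prove Theorem \ref{thm:main}(ii). Fix nontrivial modules $V,W$, an algebra $A$, and series $X,Y$ with constant terms $\xi^{-1}$. Put
\[
S(t)=\xi X(t),\qquad T(t)=\xi Y(t),
\]
so that $S(0)=1$ and $T(0)=1$. A superscript $[n]$ denotes the coefficient of $t^n$.

\medskip
\noindent In \eqref{eq:FM} set $s=zt$, and collect the factors $\xi_1^{-1}\xi_2^{-1}=\xi_{V\otimes W}^{-1}Q$ on each side. Since $\xi_{V\otimes W}$ commutes with $R^{V,W}(z)$, we may cancel $\xi_{V\otimes W}^{-1}Q$ on the left. So \eqref{eq:FM} is equivalent to
\begin{equation}\label{eq:ST}
\tR^{V,W}(z)\,\big(QS_1(zt)Q^{-1}\big)\,T_2(t)=T_2(t)\,\big(Q^{-1}S_1(zt)Q\big)\,\tR^{V,W}(z).
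\end{equation}
By Proposition \ref{prop:closed},
\begin{equation}\label{eq:first}
\tR(z)=1+z\sum_ic_iF_i\otimes E_i+O(z^2).
\end{equation}
In the next three lemmas we assume \eqref{eq:ST}.

\begin{lemma}\label{lem:step1}
There exist elements $e_i\in A$ such that, in $(\End(W)\otimes A)[[t]]$,
\begin{equation}\label{eq:TE}
(E_i\otimes1+t\,k_i^{-1}\otimes e_i)\,T(t)=T(t)\,(E_i\otimes1+t\,k_i\otimes e_i)\qquad(i\in I).
\end{equation}
\end{lemma}
\begin{proof}
The coefficient of $z$ in \eqref{eq:ST} reads
\[
\Big(\sum_lc_lF_l\otimes E_l+t\,QS^{[1]}_1Q^{-1}\Big)T_2(t)=T_2(t)\Big(\sum_lc_lF_l\otimes E_l+t\,Q^{-1}S^{[1]}_1Q\Big).
\]
By Lemma \ref{lem:nontriv}, there is a linear functional $\ell$ on $\End(V)$ with $\ell(c_iF_i)=1$ that vanishes on all weight spaces except the one of weight $-\alpha_i$. Put $e_i=(\ell\otimes\mathrm{id})(S^{[1]})$. Apply $\ell$ to the first leg of the above equation. By \eqref{eq:Q}, and since the $\alpha_l$ are distinct, the result is \eqref{eq:TE}.
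\end{proof}

\begin{lemma}\label{lem:step2}
The elements $e_i$ satisfy the $q$-Serre relations. Hence there is an algebra homomorphism $\phi:U_q^+\to A$ with $\phi(E_i)=e_i$.
\end{lemma}
\begin{proof}
Define families $g^\pm$ by $g^\pm_i=E_i\otimes1+t\,k_i^{\pm1}\otimes e_i$. Fix $i\ne l$ and put $\beta=(1-a_{il})\alpha_i+\alpha_l$. The $q$-Serre element is skew-primitive already before the $q$-Serre relations are imposed; this is the computation that makes $\Delta$ well defined, see \cite[Lemma 4.10]{Jantzen}. Explicitly, for arbitrary elements $e_i$,
\[
\Sigma_{il}(g^\pm)=\Sigma_{il}(E)\otimes1+t^{2-a_{il}}\,k_{\pm\beta}\otimes\Sigma_{il}(e).
\]
The identity with the lower sign is the identity with the upper sign for the parameter $q^{-1}$, since $\Sigma_{il}$ is unchanged under $q\mapsto q^{-1}$.

\medskip
\noindent Now $\Sigma_{il}(E)=0$, and \eqref{eq:TE} gives $\Sigma_{il}(g^-)T(t)=T(t)\Sigma_{il}(g^+)$. Comparing the coefficients of $t^{2-a_{il}}$, we find
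\[
(k_\beta-k_{-\beta})\otimes\Sigma_{il}(e)=0.
\]
We have $\beta\ne0$, because $(\beta,\alpha_i)=d_i(2-a_{il})>0$. So $\Sigma_{il}(e)=0$ by Lemma \ref{lem:nontriv} applied to $W$.
\end{proof}

\begin{lemma}\label{lem:step3}
Put $D(t)=\phi(L^W(t))^{-1}T(t)$. Then each $D^{[n]}$ lies in $\End_{U_q}(W)\otimes A$, and the coefficients of $D(t)$ commute with $\phi(U_q^+)$.
\end{lemma}
\begin{proof}
By \eqref{eq:LE} and \eqref{eq:TE}, $D(t)$ commutes with $E_i\otimes1+t\,k_i\otimes e_i$. Thus
\[
[E_i\otimes1,D^{[n+1]}]=[D^{[n]},k_i\otimes e_i]\qquad(n\ge0,\ i\in I).
\]
Suppose that $D^{[n]}\in\End_{U_q}(W)\otimes A$, as is the case for $n=0$. Then the right-hand side equals $N(k_i\otimes1)$, where
\[
N=[D^{[n]},1\otimes e_i]\in\End_{U_q}(W)\otimes A.
\]
By Lemma \ref{lem:inv2}(ii), $N=0$. So the entries of $D^{[n]}$ commute with every $e_i$, and $D^{[n+1]}$ commutes with every $E_i\otimes1$. By Lemma \ref{lem:inv2}(i), $D^{[n+1]}\in\End_{U_q}(W)\otimes A$. The lemma follows by induction.
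\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose first that $X,Y$ come from a triple $(\phi,C,D)$. Both $C_1(s)$ and $D_2(t)$ commute with $Q$, with $R^{V,W}$, and with each other. Also $C_1(s)$ commutes with $\phi(K^W_2(t))$, and $D_2(t)$ commutes with $\phi(K^V_1(s))$. So \eqref{eq:FM} is obtained from part (i) by applying $\phi$ and multiplying on the right by $C_1(s)D_2(t)$.

\medskip
\noindent In this situation $C^{[1]}$ has weight zero, so the component of $S^{[1]}$ of weight $-\alpha_i$ is $c_iF_i\otimes\phi(E_i)$. Hence $X$ determines $\phi$, and then $X,Y$ determine $C,D$. This proves uniqueness.

\medskip
\noindent Conversely, assume \eqref{eq:ST}, and take $\phi,D$ from Lemmas \ref{lem:step2} and \ref{lem:step3}. Let $B$ be the centralizer in $A$ of the coefficients of $T(t)$. The component of $T^{[1]}$ of weight $-\alpha_i$ is $c_iF_i\otimes e_i$. So $B$ commutes with $\phi(U_q^+)$, and therefore with the coefficients of $D(t)$. Put $C(t)=\phi(L^V(t))^{-1}S(t)$. It remains to show that
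\begin{equation}\label{eq:goal}
C^{[n]}\in\End_{U_q}(V)\otimes B\qquad(n\ge0).
\end{equation}

\noindent This is clear for $n=0$. Let $n\ge1$, assume \eqref{eq:goal} for smaller indices, and write $Z=C^{[n]}$. By the first part of the proof, \eqref{eq:ST} holds with $S(t)$ replaced by $\phi(L^V(t))\sum_{r<n}C^{[r]}t^r$. Equation \eqref{eq:ST} is linear in $S$. So it also holds with $S(t)$ replaced by the difference
\[
\phi(L^V(t))\sum_{r\ge n}C^{[r]}t^r=Zt^n+O(t^{n+1}).
\]
In the resulting equation, the coefficients of $t^n$ and of $z^n$ give respectively
\begin{align}
\tR^{V,W}(z)\,(QZ_1Q^{-1})&=(Q^{-1}Z_1Q)\,\tR^{V,W}(z),\label{eq:Z1}\\
(QZ_1Q^{-1})\,T_2(t)&=T_2(t)\,(Q^{-1}Z_1Q).\label{eq:Z2}
\end{align}
Set $z=0$ in \eqref{eq:Z1}. By \eqref{eq:Q}, the component $Z_\mu$ of weight $\mu$ satisfies $(Z_\mu)_1(k_\mu-k_{-\mu})_2=0$. By Lemma \ref{lem:nontriv}, $Z$ has weight zero, so $Z_1$ commutes with $Q$. By \eqref{eq:first}, the coefficient of $z$ in \eqref{eq:Z1} now gives
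\[
\sum_ic_i\,[F_i\otimes1,Z]_1\,(E_i)_2=0.
\]
The operators $E_i$ on $W$ are nonzero and have distinct weights. Hence $Z$ commutes with every $F_i\otimes1$, and $Z\in\End_{U_q}(V)\otimes A$ by Lemma \ref{lem:inv2}(i). Finally \eqref{eq:Z2} says that $Z_1$ commutes with $T_2(t)$, so the entries of $Z$ lie in $B$. This proves \eqref{eq:goal}.
\end{proof}

\section{Presentations of Freidel-Maillet type}
\noindent In this section we deduce Theorem \ref{thm:pres}. We first check that $L^V(t)$ satisfies \eqref{eq:cross}.

\begin{lemma}\label{lem:cross}
For every module $V$, we have $L^V(t)^{**}=k_\theta L^V(q^\kappa t)k_\theta^{-1}$.
\end{lemma}
\begin{proof}
Let $g$ be a family in $\End(V)$ such that either every $g_i$ has weight $\alpha_i$ or every $g_i$ has weight $-\alpha_i$. By Lemma \ref{lem:inv} and \eqref{eq:eps},
\[
P_g(t)^*=\sum_w(-t)^{|w|}q^{(\alpha_w,\alpha_w)/2}(g_w)^\top\otimes w=P_{g'}(t),\qquad g'_i=-q_ig_i^\top.
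\]
Applying this twice gives $P_g(t)^{**}=P_{g''}(t)$ with $g''_i=q_i^2g_i$. For $g_i=c_iF_i$, the definition of $\theta$ gives $q_i^2g_i=q^\kappa k_\theta g_ik_\theta^{-1}$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
(i) A homomorphism $\cA_V\to A$ is the same as a solution of \eqref{eq:FM} over $A$ with $Y=X$ and constant term $\xi^{-1}$. In Theorem \ref{thm:main}(ii), the condition $Y=X$ means $D=C$. So these solutions correspond bijectively to the pairs $(\phi,C)$ in which the coefficients of $C$ commute with one another and with $\phi(U_q^+)$. Writing $C(t)=1+\sum_{n,r}p_{n,r}b_rt^n$, we see that such a pair is the same as a homomorphism $U_q^+\otimes\mF[p_{n,r}]\to A$. Thus the stated map is well defined, and composition with it is a bijection on homomorphisms into every algebra $A$. Hence it is an isomorphism.

\medskip
\noindent (ii) By (i) we may write $S(t)=L^V(t)C(t)$, where $C(t)$ has weight zero and central coefficients. For such a matrix $C$, and any $M$ with constant term $1$, Definition \ref{def:star} gives $(MC)^*=M^*(C^{-1})^\top$. Applying this twice gives $(MC)^{**}=M^{**}C$. So by Lemma \ref{lem:cross},
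\[
S(t)^{**}-k_\theta S(q^\kappa t)k_\theta^{-1}=k_\theta L^V(q^\kappa t)k_\theta^{-1}\,\big(C(t)-C(q^\kappa t)\big).
\]
The factor $k_\theta L^V(q^\kappa t)k_\theta^{-1}$ is invertible. Hence \eqref{eq:cross} generates the same ideal as the elements $(1-q^{\kappa n})p_{n,r}$. Since $\kappa>0$ we have $q^{\kappa n}\ne1$, and the quotient is $U_q^+$.
\end{proof}

\section{The fused K-matrices and the quasi R-matrix}
\noindent In this section $U_q=U_q(\hsl_2)$, and we prove Theorem \ref{thm:conj} and Corollary \ref{cor:spin}. Since $\sigma_{2j+1-h}=\sigma_h$, conjugation by $J$ on $V^{(j)}$ interchanges the generators with indices $0$ and $1$. By its uniqueness, $\tR$ is invariant under this interchange. Hence, on $V^{(j_1)}\otimes V^{(j_2)}$,
\begin{equation}\label{eq:J}
J_1Q^{-1}=QJ_1,\qquad J_2Q^{-1}=QJ_2,\qquad\big[J_1J_2,R^{V^{(j_1)},V^{(j_2)}}(z)\big]=0.
\end{equation}

\begin{lemma}\label{lem:comp}
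Let $j$ be a spin.
\begin{enumerate}[(i)]
\item The map $\cE:V^{(j+\half)}\to V^{(\half)}(q^j)\otimes V^{(j)}(q^{-\half})$ is a module map.
\item The vector $\mathbf u\in V^{(j)}\otimes V^{(j)}(q)$ from \eqref{eq:det} is killed by $F_0$ and $F_1$.
\item The matrix $R^{(\half,\half)}(z^{-1})$ equals $R^{V^{(1/2)},V^{(1/2)}}(z)$ times a nonzero element of $\mF((z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are short computations, which are carried out in Appendix A.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Fix $0\le h,h'\le2j$. Let $\mathcal P$ be the set of words whose path, started at height $h$, stays in $[0,2j]$ and ends at $h'$. For $w\in\mathcal P$, let $\sigma(w)$ be the product over its steps of the factors $\sigma_{r+1}$, one for each step between heights $r$ and $r+1$ in either direction. Put
\[
G=\sum_{w\in\mathcal P}\sigma(w)t^{|w|}w,\qquad\chi=(h-h')^2-\tfrac12(j-h)^2-\tfrac12(j-h')^2.
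\]
We compute both sides of \eqref{eq:conj} in terms of $G$.

\medskip
\noindent By Definition \ref{def:Vj}, a generator $F_i$ that takes $v_r$ to a multiple of $v_{r'}$ does so with the coefficient $\gamma q^{((j-r')^2-(j-r)^2)/2}\sigma_{\max(r,r')}$. In $F_{\ov w}$ the first letter of $w$ acts first. So the coefficient of $v_{h'}$ in $\xi^{-1}F_{\ov w}v_h$ is zero unless $w\in\mathcal P$, and in that case it equals
\[
\gamma^{|w|}q^{-((j-h)^2+(j-h')^2)/2}\sigma(w).
\]
For $w\in\mathcal P$ we have $\varepsilon(w)=(h-h')^2-|w|$ by \eqref{eq:eps}. Since $c(q)\gamma=q$, the coefficient of $v_{h'}$ in $K^{V^{(j)}}(t)v_h$ is $q^\chi G$.

\medskip
\noindent Now take $a=2j+1-h'$ and $b=h+1$ in Definition \ref{def:RuanK}. In $\Delta^{(-2j)}(-t^2)$ each letter carries a factor $t$. The signs combine so that a step up from height $r$ has weight $[2j-r]$, while a step down from height $r$ has weight $[r]$. Paths that rise above $2j$ have weight zero. So the words that contribute to the $(a,b)$-entry are $x^hwy^{h'}$ with $w\in\mathcal P$. The prefix and the suffix together contribute $t^{h+h'}[2j]^![h']^!/[2j-h]^!$, and $t^{a-b-2j}=t^{-h-h'}$. Put $N_r=([r]^![2j-r]^!)^{1/2}$. We obtain
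\[
K^{(j)}_{(a,b)}(t)=q^\rho\,\frac{N_{h'}}{N_h}\sum_{w\in\mathcal P}(\text{product of the step weights of }w)\,t^{|w|}w.
\]
Distribute the factor $N_{h'}/N_h$ over the steps. Since
\[
[2j-r]\frac{N_{r+1}}{N_r}=\sigma_{r+1}=[r+1]\frac{N_r}{N_{r+1}},
\]
the entry equals $q^\rho G$. Substituting $a=j+1+(j-h')$ and $b=j+1-(j-h)$ gives
\[
2\rho=(j-h)^2+(j-h')^2-4(j-h)(j-h')+j=2\chi+j.
\]
Row $a$ corresponds to $v_{2j-h'}=Jv_{h'}$, and column $b$ corresponds to $v_h$. This proves the first equality in \eqref{eq:conj}. The second is Proposition \ref{prop:closed}.

\medskip
\noindent For the R-matrices, write $\mathsf R^{j_1,j_2}(t)=R^{V^{(j_1)},V^{(j_2)}}(t^{-1})$. Lemmas \ref{lem:Rfusion} and \ref{lem:comp}(i) give
\begin{align*}
\cE_{23}\,\mathsf R^{\half,j_2+\half}(t)&=\mathsf R^{\half,j_2}_{13}(q^{-\half}t)\,\mathsf R^{\half,\half}_{12}(q^{j_2}t)\,\cE_{23},\\
\cE_{12}\,\mathsf R^{j_1+\half,j_2}(t)&=\mathsf R^{\half,j_2}_{13}(q^{-j_1}t)\,\mathsf R^{j_1,j_2}_{23}(q^{\half}t)\,\cE_{12}.
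\end{align*}
Multiplying on the left by $\cF$, we see that the matrices $\mathsf R^{j_1,j_2}$ satisfy the recursions \eqref{eq:rec1}, \eqref{eq:rec2}. The claim now follows from Lemma \ref{lem:comp}(iii) by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
Write $X=q^{j_1/2}JX'$ and $Y=q^{j_2/2}JY'$. By Theorem \ref{thm:conj}, the series $X',Y'$ have constant terms $\xi^{-1}$. Multiply equation \eqref{eq:FM} for $X',Y'$ on the left by $J_1J_2$. By \eqref{eq:J} and Theorem \ref{thm:conj}, the result is \eqref{eq:FMspin} for $X,Y$, up to an invertible scalar series in $z$. So the two equations are equivalent. Since $\End_{U_q}(V^{(j)})=\mF$, part (i) follows from Theorem \ref{thm:main}(ii). The first claim of (ii) follows from Theorem \ref{thm:pres}(i), with
\[
X(t)=K^{(j)}(t)C(t),\qquad C(t)=1+\sum_{n\ge1}p_nt^n.
\]

\noindent The vector $\mathbf u$ has weight zero. By Lemma \ref{lem:comp}(ii) and Definition \ref{def:K}, it is fixed by the K-matrix of $V^{(j)}\otimes V^{(j)}(q)$. Using Lemma \ref{lem:fusion}, \eqref{eq:conj}, and \eqref{eq:J}, we get
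\[
K^{(j)}_1(t)\,\hR^{(j,j)}K^{(j)}_2(qt)\,\mathbf u=q^jJ_1J_2\mathbf u=(-1)^{2j}q^j\mathbf u.
\]
So \eqref{eq:det} is equivalent to $C(t)C(qt)=1$. Modulo $p_1,\ldots,p_{n-1}$, the coefficient of $t^n$ in $C(t)C(qt)$ is $(1+q^n)p_n$. As $q^n\ne-1$, relation \eqref{eq:det} generates the ideal $(p_1,p_2,\ldots)$, and the quotient is $U_q^+$.
\end{proof}

\appendix
\section{Computations for the evaluation modules}
\noindent Here we prove Lemma \ref{lem:comp}. In each part it is enough to treat $F_1$, because conjugation by $J$ then gives the statement for $F_0$. Indeed, $J_1J_2\cE=\cE J$, $J_1J_2\mathbf u=\pm\mathbf u$, and $J_1J_2$ commutes with $R^{(\half,\half)}$.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
(i) Put $n=2j+1$. On the target, $F_1$ acts as $q^jF_1\otimes k_1^{-1}+q^{-\half}(1\otimes F_1)$. Thus
\begin{align*}
F_1(v_0\otimes v_h)&=\gamma q^{h-j}\Big(q^h\,v_1\otimes v_h+([h+1][n-1-h])^{\half}\,v_0\otimes v_{h+1}\Big),\\
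F_1(v_1\otimes v_{h-1})&=\gamma q^{h-j-1}([h][n-h])^{\half}\,v_1\otimes v_h.
\end{align*}
Using $q^h+q^{-1}[h]=[h+1]$, we obtain
\[
F_1\cE v_h=\gamma q^{h-j}([h+1][n-h])^{\half}\,\cE v_{h+1}=\cE F_1v_h.
\]
So $\cE$ commutes with $F_1$ and $F_0$. It is a module map by Lemma \ref{lem:inv2}(i).

\medskip
\noindent (ii) Here $F_1$ acts as $F_1\otimes k_1^{-1}+q(1\otimes F_1)$. The coefficient of $v_{h+1}\otimes v_{2j-h}$ in $F_1\mathbf u$ is
\[
(-1)^h\gamma\Big(q^{h-j+\half}q^{2j-2h}\sigma_{h+1}-q\cdot q^{j-h-\half}\sigma_{2j-h}\Big)=0.
\]

\noindent (iii) Write $v_{ab}=v_a\otimes v_b$, and put
\[
H_i=\gamma^{-1}(zF_i\otimes k_i^{-1}+1\otimes F_i),\qquad H_i'=\gamma^{-1}(zF_i\otimes1+k_i^{-1}\otimes F_i).
\]
Both $H_1$ and $H_1'$ kill $v_{11}$, and
\begin{align*}
H_1v_{00}&=v_{01}+zq^{-1}v_{10}, & H_1v_{01}&=zq\,v_{11}, & H_1v_{10}&=v_{11},\\
H_1'v_{00}&=q^{-1}v_{01}+z\,v_{10}, & H_1'v_{01}&=z\,v_{11}, & H_1'v_{10}&=q\,v_{11}.
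\end{align*}
For $M=R^{(\half,\half)}(z^{-1})$, the equation $MH_1=H_1'M$ therefore reduces to the two identities
\[
q\,c(z^{-1})+z\,c(q)=c(q/z),\qquad z\,c(z^{-1})+q\,c(q)=qz\,c(q/z),
\]
both of which hold. So $M$ satisfies \eqref{eq:RF} for $i=0,1$.

\medskip
\noindent We have $H_1^2v_{00}=z[2]v_{11}$ and $H_0v_{11}=v_{10}+zq^{-1}v_{01}$. Hence, over $\mF((z))$, the vector $v_{00}$ generates the whole space under $H_0,H_1$. A solution of \eqref{eq:RF} is thus determined by its value on $v_{00}$. Both $M$ and $R^{V^{(1/2)},V^{(1/2)}}(z)$ send $v_{00}$ to a nonzero multiple of itself, so they are proportional.
\end{proof}

\end{document}
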